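# Exact Anomalous Dimensions and Scaling Functions for the Point-Island Model without Flux

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adatoms placed on a $d$-dimensional lattice at coverage $\theta$ diffuse until they either nucleate an island, which takes $i$ of them on one site, or are captured by one. Simulations by Li, Rojo and Sander indicated that the final island density scales as $\theta^{1+z}$ with an anomalous exponent $z$. We derive the low-coverage limit rigorously for every $d$ and every $i\ge3$. We find $z=i/3-1$ for $d=1$ and $z=i/2-1$ for $d\ge2$, together with the amplitudes and logarithmic factors. For $d\geq2$ we obtain the island size distribution in closed form and show that the island positions become Poisson. For $d=1$ we identify the limiting process and show that its pair correlation vanishes quadratically at short distance.

---

The density and size distribution of islands are the basic observables of submonolayer growth. Much of their theory has been developed in point-island models, which discard the island shape, usually under a steady flux of adatoms [1]. Li, Rojo and Sander [2] studied a quench instead, with all adatoms present from the start. They observed that the mean island size diverges as $\theta^{-z}$ at low coverage when the critical size $i$ is large enough, and they related the onset to Fisher's criterion for the reunion of random walkers [3]. Their simulations gave $z=0.03$ and $0.2$ for $i=3$ and $4$ in $d=1$, and $z=0.24$ and $0.65$ in $d=2$. They did not derive these values, and we know of no later derivation.

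The closest work is as follows. Rate equations without flux have been analyzed for $i=2$ [4] and for mobile islands [5]. For larger $i$ the natural rate equations are those of Oosawa's theory of protein polymerization, whose solution and size distribution are known [6,7]. With a flux, Kallabis, Krapivsky and Wolf [8] obtained the one-dimensional exponents by scaling arguments. Georgiou and Wade [9] proved limit theorems for two-atom nucleation under deposition on an interval.

In this paper we solve the lattice model of Ref. [2] at low coverage for all $i\ge3$, with no mean-field assumption. There are two main steps. First, the probabilities that space-time regions contain no nucleation obey a hierarchy that closes as $\theta\to0$. Second, a capacity argument controls the infinite time needed to reach the final state.

The model is defined on $\mathbb Z^d$. Each site initially holds one atom with probability $\theta$, independently. Each atom performs a simple random walk with total jump rate 1 and transition probability $p_t(x)$. When $i$ mobile atoms occupy one site they form a permanent island, and we call them its *founders*. An atom that steps onto an island is absorbed. We record an island as the pair $(x,b)$ of its site and birth time.

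We give every atom its whole *free path*, the trajectory it would follow without interaction, and write $\omega$ for the collection of these paths. In a short time interval $\epsilon$, the expected number of chains of $n$ overlapping, jumping paths from a given site is at most $(C\epsilon)^n$. These paths therefore form finite clusters, and $\omega$ determines the dynamics.

For a quantity $\varphi_\alpha$ attached to each island $\alpha$, let $\langle\varphi\rangle$ be the expected sum of $\varphi_\alpha$ per lattice site. The final island density is $N=\langle1\rangle$, the mean size is $S=\theta/N$, and a *typical* island has the law $\langle\cdot\rangle/N$. The correlation function $G(r)$ is the probability that two given sites at distance $r$ both end up as islands. We keep $d$ and $i\ge3$ fixed, and $\simeq$ means that the ratio tends to 1 as $\theta\to0$. Positive constants are denoted by $C$ and $c$. Define

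$$g(t)=\int_0^tp_s(0)\,ds,\qquad \Gamma_j(t)=\int_0^t\sum_xp_s(x)^j\,ds,\qquad \Gamma=\Gamma_i(\infty).$$

The constant $\Gamma$ is finite except when $(d,i)=(1,3)$. The initial nucleation rate per site will turn out to be

$$\rho=\frac{\theta^i}{i!\,\Gamma}\quad\text{if }(d,i)\ne(1,3),\qquad\qquad \rho=\frac{\pi\theta^3}{2\sqrt3\,\ln(1/\theta)}\quad\text{if }(d,i)=(1,3).\tag{1}$$

We state the results for $d=1$ first. The *shadow* of a path on the time interval $[0,b]$ is the set of $(x,r)$, $0<r<b$, such that the path visits $x$ during $[r,b]$. A walker escapes absorption exactly when its shadow contains no island.

Take a Poisson process of *candidates* of unit intensity on $\mathbb R\times(0,\infty)$. From each candidate run $i$ independent standard Brownian motions backward to time 0. Accept the candidate if their shadows contain no accepted candidate. Starting from a candidate at time at most $K$, the expected number of chains of $n$ further candidates, each in the shadows of the preceding one, is at most $(CK^{3/2})^n/n!$. Hence the recursion terminates.

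Let $\Pi$ be the set of accepted points and $c_i$ its density per unit length. For a point of $\Pi$, let $\mu$ be the probability that a Brownian motion started at $(y,0)$ is absorbed by that point, integrated over $y\in\mathbb R$.

**Theorem 1.** *Let $d=1$ and $i\ge3$. Then $0<c_i<\infty$ and $N\simeq c_i\rho^{1/3}$, that is,*

$$N\simeq \frac{c_i\,\theta^{i/3}}{(i!\,\Gamma)^{1/3}}\quad(i\ge4),\qquad\qquad N\simeq c_3\,\theta\left[\frac{\pi}{2\sqrt3\,\ln(1/\theta)}\right]^{1/3}\quad(i=3).\tag{2}$$

*The final island positions, multiplied by $\rho^{1/3}$, converge in law to those of $\Pi$. The size $s$ of a typical island satisfies $s/S\to c_i\mu$ in law, with $\mu$ taken at a typical point of $\Pi$.*

In higher dimensions the limit is explicit.

**Theorem 2.** *Let $d\ge2$ and $i\ge3$. Then*

$$N\simeq\left[\frac{\theta^i\ln(1/\theta)}{\pi\, i!\,\Gamma}\right]^{1/2}\quad(d=2),\qquad\qquad N\simeq\left[\frac{2g(\infty)\,\theta^i}{i\cdot i!\,\Gamma}\right]^{1/2}\quad(d\ge3).\tag{3}$$

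*The final island positions, multiplied by $N^{1/d}$, converge in law to a Poisson process of unit intensity. The scaled size $s/S$ of a typical island converges in law to the distribution with density $f$ given by*

$$f(\xi)=\frac i2\,w^{i-1},\qquad \xi=\int_0^w\frac{dv}{\sqrt{1-v^i}},\qquad 0\le w\le1,\tag{4}$$

*and $f=0$ for larger $\xi$.*

Thus the four exponents measured in Ref. [2] have the limiting values $0$, $1/3$, $1/2$ and $1$. The case $(d,i)=(1,3)$ is itself anomalous, since $S$ diverges as $[\ln(1/\theta)]^{1/3}$. In $d=2$ the logarithm lowers the local slope by $1/[2\ln(1/\theta)]$, which is $0.13$ to $0.31$ over the simulated coverages. This has the sign of the discrepancy, although we do not control other corrections at finite $\theta$.

The scales can be anticipated. Nucleation lasts for a time $T$ and produces a density of order $N_0=\rho T$. It stops when a walker has visited about $1/N_0$ sites. In time $T$ a walker visits about $\sqrt T$ sites if $d=1$, and about $\kappa T$ sites if $d\ge2$, with $\kappa$ as below. We therefore *define* $N_0=\rho T$ and

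$$T=\rho^{-2/3}\quad(d=1),\qquad T=\left(\frac{2}{i\kappa\rho}\right)^{1/2}\quad(d\ge2),\qquad \kappa=\begin{cases}2\pi/[i\ln(1/\theta)],&d=2,\\ 1/g(\infty),&d\ge3.\end{cases}\tag{5}$$

Then $N_0=T^{-1/2}$ for $d=1$. For $d\ge2$ we have $\kappa N_0T=2/i$ and $\kappa g(T)\to1$. Equations (2) and (3) say that $N\simeq c_iN_0$ and $N\simeq N_0$. In every case $N_0/\theta\to0$, so founders are rare. This is what makes the model solvable.

We now turn to the proofs, which use two exact facts. Put $\hat\theta=\theta/(1-\theta)$.

*Insertion.* An expected sum over ordered $k$-tuples of distinct atoms can be computed by inserting $k$ independent walkers into $\omega$. One sums over their starting sites, requires these sites to be distinct and initially empty, and multiplies by $\hat\theta^k$. This follows from the independence of the initial occupations.

*Passivity.* Inserted atoms that have founded no island before time $t$ have not changed the sites or birth times of the islands born before $t$.

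A *test walker* is an independent walk that is absorbed by islands but does not act on the system. Given $\omega$, let $U_t(x)$ be the probability that a walk run backward from $(x,t)$ has no island in its shadow. By reversibility, $U_t(x)$ is the probability that a test walker is alive and at $x$ at time $t$, summed over its starting sites. By translation invariance, $u_\theta(t)=\mathbb E\,U_t(0)$ is its survival probability.

A *bundle* at $(x,b)$ consists of $i$ independent walks run backward from time $b$. Of these, $i-1$ start at $x$ and one starts at a uniformly chosen neighbor of $x$. We use the following notation.

- $H$ is the union of the shadows of the $i$ walks.
- $\mathcal E_t$ is the event that they are never all on one site during the first $t$ units of backward time, and $q(t)=\mathbb P(\mathcal E_t)$.
- $\mathcal M$ is the event that their sites at time 0 are not distinct and empty, or that a *mixed meeting* occurs. In a mixed meeting, $j$ of them share a site with $i-j$ free paths of $\omega$, for some $1\le j<i$.

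**Lemma 1.** *Let $\hat\rho=\hat\theta^i/(i-1)!$, and let $\Phi(x,b)\ge0$ depend on $x$, $b$ and the islands born before $b$. Then*

$$\mathbb E\sum_{\text{islands}}\Phi(x,b)=\hat\rho\int_0^\infty db\sum_x\mathbb E\big[\Phi(x,b)\,1_{\mathcal E_b}\,1\{\text{no island in }H\}\,\chi\big],\tag{6}$$

*where $1-1_{\mathcal M}\le\chi\le1$. The intensity of births is at most $\hat\rho$, and that of ordered pairs of distinct births is at most $\hat\rho^2$.*

*Proof.* An island is born when a mobile atom jumps onto a site holding $i-1$ mobile atoms. Insert these $i$ atoms and reverse time. Their paths then have the measure $\hat\rho\,db$ times the law of a bundle.

If they all remain mobile until $b$, then $\mathcal E_b$ holds. By passivity the earlier islands are those of $\omega$, and none lies in $H$. Conversely, suppose these two conditions hold and $\mathcal M$ does not. The first inserted atom to stop before $b$ would have to hit an island of $\omega$, meet all the other inserted atoms, or take part in a mixed meeting. All three are excluded.

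For pairs, insert $2i$ atoms, since distinct islands have disjoint sets of founders. ∎

**Lemma 2.** *Let $b=\sigma T$ with $\sigma>0$ fixed, and let $\theta\to0$.*

*(a) $\hat\rho q(\sigma T)/\rho\to1$, pointwise in $\sigma$ and in $L^1(0,K)$ for every $K$. Also $\hat\rho q(t)\le C\rho$ for $t\ge\theta^{-1/2}$.*

*(b) $\mathbb P(\mathcal M\mid\mathcal E_b)\to0$.*

*(c) If $d=1$, the bundle conditioned on $\mathcal E_b$, with lengths divided by $\sqrt T$ and times by $T$, converges to $i$ independent Brownian motions.*

*Proof.* (a) Start $i$ walkers on one site and let $P_t=\sum_xp_t(x)^i$ be the probability that they coincide at time $t$. Decomposing at their last separation gives

$$1=P_t+i\int_0^tP_s\,q(t-s)\,ds .$$

If $\Gamma<\infty$, this yields $q(t)\downarrow1/(i\Gamma)$.

If $(d,i)=(1,3)$, the local limit theorem gives $P_t\sim1/(2\pi\sqrt3\,t)$. The identity at time $t$ gives $3\Gamma_3(t)q(t)\le1$. At time $t+t\ln t$ it gives $3\Gamma_3(t\ln t)q(t)\ge1-o(1)$. Hence $q(t)\sim2\pi/(\sqrt3\ln t)$, and $\ln T\simeq2\ln(1/\theta)$.

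Both cases agree with Eq. (1) and give the stated bound. Times below $\theta^{-1/2}$ contribute $o(1)$ to the $L^1$ norm. Note that $q(b)\ge c/\ln T$ in all cases.

(b) The condition at time 0 fails with probability at most $C(b^{-1/2}+\theta)=o(q(b))$.

Now consider a window of backward time of length $t$, with the bundle paths starting anywhere. Fix $j$ of them. Use a union bound over $(i-j)$-tuples of paths of $\omega$, and reverse those paths. This leaves a factor $\theta^{i-j}$ and $i-j$ independent walks summed over their starting sites.

By Hölder's inequality, the expected time for which all $i$ paths coincide in a window of length $2t$ is at most $\Gamma_j(2t)$. After their first meeting, their expected time together during the next $t$ units is $\Gamma_i(t)$. So a mixed meeting in the window has probability at most

$$\varepsilon(t)=C\sum_{j=1}^{i-1}\theta^{i-j}\,\frac{\Gamma_j(2t)}{\Gamma_i(t)} .$$

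Here $\Gamma_1(t)=t$. For large $t$ we have $\Gamma_2(t)\le C\sqrt t$ if $d=1$, and $\Gamma_j(t)\le C\ln t$ in all other cases with $j\ge2$. Equation (5) then gives

- $\varepsilon(b)=O\big(\theta^{i/2-1}\sqrt{\ln(1/\theta)}\big)$ for $d\ge2$;
- $\varepsilon(b)=O(\theta^{i/3-1}+\theta\ln(1/\theta))$ for $d=1$, $i\ge4$;
- $\varepsilon(b)=O([\ln(1/\theta)]^{-1/3})$ for $(d,i)=(1,3)$.

Moreover $\varepsilon(\sqrt T)$ is bounded by a positive power of $\theta$. Split the bundle at backward time $\sqrt T$. The probability of $\mathcal E_b$ together with a mixed meeting is at most $\varepsilon(\sqrt T)+q(\sqrt T)\,\varepsilon(b)=o(q(b))$.

(c) Let $\delta=T/\ln^3T$. Since $q(\delta)/q(b)\to1$, conditioning on $\mathcal E_\delta$ instead of $\mathcal E_b$ changes the law by $o(1)$ in total variation. For fixed $\eta>0$, a displacement exceeding $\eta\sqrt T$ within time $\delta$ has probability at most $C\delta/(\eta^2T)=o(q(b))$. The later increments are independent of $\mathcal E_\delta$, so Donsker's theorem applies. ∎

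For $d\ge2$ we use the theorem of Dvoretzky and Erdős [10]: the number of sites visited in time $t$, divided by $t/g(t)$, tends to 1 in mean.

**Lemma 3.** *Let $d\ge2$, and let $B_1,\dots,B_k$ be the sets visited by $k$ independent walks in time $\sigma T$. Then*

$$N_0\,|A\cup B_1\cup\dots\cup B_k|-N_0|A|\to 2k\sigma/i$$

*in mean, uniformly over the starting points and over sets $A$ with $N_0|A|\le a$.*

*Proof.* The cited theorem and Eq. (5) give $N_0|B_l|\to2\sigma/i$. A walk visits $y$ by time $t$ with probability at most $g(t)^{-1}$ times its expected time at $y$ up to $2t$. Therefore

$$\mathbb E|A\cap B_l|\le\frac1{g(\sigma T)}\int_0^{2\sigma T}\min\big(1,\,Ca\,N_0^{-1}s^{-d/2}\big)\,ds .$$

This is $O(N_0^{-2/d})$ for $d\ge3$, and $O(N_0^{-1}\ln\ln T/\ln T)$ for $d=2$. Both are $o(1/N_0)$. Conditioning on the other walks gives the same conclusion for their mutual overlaps. ∎

Let $A\subset\mathbb Z^d\times(0,\infty)$ be a measurable region with sections $A_r$ at time $r$. Its *width* is $\sup_rN_0|A_r|$. Let $V_\tau(A)$ be the probability that $A$ contains no island born before $\tau T$. For $d\ge2$ put

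$$W_\tau(A)=\exp\Big(-\int_0^\tau N_0|A_{\sigma T}|\operatorname{sech}^2\sigma\,d\sigma\Big).$$

For $d=1$, identify $A$ with the region $\{(y,\sigma):(\lfloor y/N_0\rfloor,\sigma T)\in A\}$. Let $W_\tau(A)$ be the probability that $\Pi$ has no point there before time $\tau$.

**Lemma 4.** *For all $K$ and $a$, $V_\tau(A)-W_\tau(A)\to0$ uniformly over $\tau\le K$ and regions of width at most $a$.*

*Proof.* In Eq. (6), let $\Phi$ indicate that $(x,b)$ is the first island born in $A$ and that $b<\tau T$. By Lemma 2(a,b), uniformly in $\tau$ and $A$,

$$V_\tau(A)=1-\int_0^\tau d\sigma\,N_0\sum_{x\in A_{\sigma T}}\mathbb E\big[V_\sigma(A\cup H)\,\big|\,\mathcal E_{\sigma T}\big]+o(1),\tag{7}$$

where $H$ belongs to a bundle at $(x,\sigma T)$. We claim that $W$ obeys the same equation.

For $d\ge2$, $q$ is bounded below, so Lemma 3 remains true after conditioning on $\mathcal E_{\sigma T}$. It gives, in mean,

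$$W_\sigma(A\cup H)=W_\sigma(A)\exp\Big(-2\int_0^\sigma(\sigma-\sigma')\operatorname{sech}^2\sigma'\,d\sigma'\Big)+o(1)=W_\sigma(A)\operatorname{sech}^2\sigma+o(1).$$

Comparing with the derivative of $W_\tau(A)$ proves the claim.

For $d=1$ we use Mecke's formula [11], which is the insertion identity for a Poisson process. Applied to the first point of $\Pi$ in $A$, it gives the exact continuum form of Eq. (7), with Brownian shadows. Since $\Pi$ is contained in a unit Poisson process, $|W_\sigma(A')-W_\sigma(A'')|$ is at most the area of the symmetric difference of $A'$ and $A''$ up to time $\sigma$. The sections of shadows are intervals, so uniformly close paths have shadows differing by a small area. Lemma 2(c) now proves the claim, uniformly in $A$.

It remains to show that Eq. (7) determines its solution. Let $\Delta_\tau(a)\le1$ be the upper limit, as $\theta\to0$, of the supremum of $|V-W|$ over times up to $\tau$ and widths up to $a$. It is nondecreasing in both arguments.

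In the limit, the width of $H$ is stochastically bounded by $R-1$. Here $R=2K+1$ for $d\ge2$. For $d=1$, $R-1$ is the sum of the ranges of $i$ Brownian motions over time $K$. In both cases $\mathbb Ee^R<\infty$. Subtracting the two equations and using Fatou's lemma gives

$$\Delta_\tau(a)\le a\int_0^\tau\mathbb E\,\Delta_\sigma(a+R)\,d\sigma\qquad(\tau\le K).$$

Suppose that $\Delta$ vanishes for all widths up to time $\tau_0$, as it does for $\tau_0=0$. Iterating $n$ times with independent copies of $R$ gives

$$\Delta_\tau(a)\le\frac{(\tau-\tau_0)^n}{n!}\,\mathbb E(a+R_1+\dots+R_n)^n\le e^a\big[(\tau-\tau_0)\,\mathbb Ee^R\big]^n .$$

Hence $\Delta_\tau=0$ whenever $\tau-\tau_0<1/\mathbb Ee^R$. Finitely many such steps reach $K$. ∎

Apply Lemma 4 to the shadow of a bundle in Eq. (6), and then to the shadow of a single walk. Writing $N(t)$ for the density of islands born before $t$, we obtain

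$$N(\tau T)/N_0\to\nu(\tau),\qquad u_\theta(\tau T)\to u(\tau).\tag{8}$$

For $d\ge2$, Lemma 3 gives $\nu=\tanh\tau$ and $u=\operatorname{sech}^{2/i}\tau$, which is Oosawa's solution [6]. Using the shadows of two walks gives $\mathbb E\,U_{\tau T}(0)^2\to u(\tau)^2$, so

$$U_{\tau T}(0)\to u(\tau)\quad\text{in }L^2\qquad(d\ge2).\tag{9}$$

For $d=1$, $\nu(\tau)$ is the density of $\Pi$ up to time $\tau$, and $u(\tau)$ is the survival probability of a Brownian motion among its points. Every candidate either is accepted or has an accepted point in its shadows. Thus $\Pi$ is almost surely nonempty and $c_i>0$. By recurrence $u(\tau)\to0$ as $\tau\to\infty$, just as for $d\ge2$.

Equation (8) does not yet determine $N$, because nucleation could continue for a long time in rare regions. The next lemma excludes this.

**Lemma 5.** $\displaystyle\lim_{K\to\infty}\limsup_{\theta\to0}\,[N-N(KT)]/N_0=0$.

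*Proof.* Let $\zeta$ be the absorption time of a test walker. Suppose $J\subset[0,\zeta)$ is a random set of times such that the event $b\in J$ depends only on $\omega$ and the walk up to time $b$. Suppose also that on this event $\zeta\le b+t$ with conditional probability at least $c$. Integrating $c\,\mathbb P(b\in J)\le\mathbb P(b<\zeta\le b+t)$ over $b\ge t_0$ gives

$$\mathbb E\,|J\cap[t_0,\infty)|\le(t/c)\,u_\theta(t_0).\tag{10}$$

Let $I_b$ be the set of sites of islands born before $b$. Fix $M\ge1$. The constants below do not depend on $M$ or $K$. We divide the islands into *exposed* ones, which are few for geometric reasons, and *screened* ones, which are born where walkers die quickly.

*Case $d=1$.* Call $(x,b)$ exposed if its distance from $I_b$ exceeds $\sqrt{MT}$, and screened otherwise. Exposed islands are $\sqrt{MT}$ apart, so their density is at most $N_0/\sqrt M$.

For screened islands use Eq. (6) with $\delta=\sqrt T$. Keep only $\mathcal E_\delta$ and the survival until time $b-\delta$ of one bundle path ending at $x$. Let $D$ be the displacement of that path during $[b-\delta,b]$, and condition on the bundle during this interval.

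At time $b-\delta$ the walker is alive and within $r=\sqrt{MT}+|D|$ of $I_b$. A test walker in this situation is absorbed within time $2r^2$ with probability at least $c$, since $r^2\ge\delta$. By translation invariance and Eq. (10), the density of screened islands born after $KT$ is at most

$$C\hat\rho\,\mathbb E\big[1_{\mathcal E_\delta}(MT+D^2)\big]\,u_\theta(KT-\delta)\le C\hat\rho\,[q(\delta)MT+\delta]\,u_\theta(KT-\delta)\le CMN_0\,u_\theta((K-1)T).$$

*Case $d\ge2$.* Let $\lambda=1/(MT)$. Let $h_B(x)$ be the probability that a walk from $x$, killed at rate $\lambda$, reaches the set $B$. Call $(x,b)$ exposed if $h_{I_b}(x)\le1/2$, and screened otherwise.

Let $g_B$ be the Green function of the walk killed at rate $\lambda$ and on $B$. For $x\notin B$ the Markov property and the symmetry of $g_B$ give

$$h_{B\cup\{x\}}(y)-h_B(y)=\frac{g_B(y,x)}{g_B(x,x)}\,[1-h_B(x)],\qquad \sum_yg_B(y,x)=\frac{1-h_B(x)}{\lambda}.$$

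Adding $x$ to $B$ therefore increases $\sum_yh_B(y)$ by at least $[1-h_B(x)]^2/(\lambda g_\lambda)$, where $g_\lambda=\int_0^\infty e^{-\lambda s}p_s(0)\,ds\simeq1/\kappa$.

Add the exposed islands of a large cube $\Lambda$ in order of birth. Each contributes at least $1/(4\lambda g_\lambda)$. The total is at most $\sum_yh_\Lambda(y)$, which is $|\Lambda|(1+o(1))$ as $\Lambda$ grows. So the density of exposed islands is at most $4\lambda g_\lambda\simeq2iN_0/M$.

For screened islands keep only one bundle path in Eq. (6). The density of those born after $KT$ is at most $\hat\rho$ times the expected time after $KT$ that a living test walker spends at sites with $h_{I_b}>1/2$. From such a site it is absorbed within time $2MT$ with probability at least $1/2-e^{-2}$. By Eq. (10), this density is at most $CMN_0\,u_\theta(KT)$.

In both cases the upper limit in the lemma is at most $CM^{-1/2}+CM\,u(K-1)$. Let $K\to\infty$ and then $M\to\infty$. ∎

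Equation (8) and Lemma 5 show that $\nu(\infty)<\infty$ and $N\simeq\nu(\infty)N_0$. This proves Eqs. (2) and (3).

For the positions we use Kallenberg's criterion [12]. Point processes converge to a simple point process if the mean counts of boxes and the void probabilities of finite unions of boxes converge. Equation (8) and Lemma 4 supply these conditions for the islands born before $KT$, including their birth times. Lemma 5 then lets $K\to\infty$. This proves the statements about positions in both theorems.

We next consider the sizes. Let $n_\alpha=s_\alpha-i$ be the number of atoms absorbed by island $\alpha$. Let $m_\alpha$ be the probability, given $\omega$, that a test walker is absorbed by $\alpha$, summed over its starting sites. Then $\langle m\rangle$ is the probability of eventual absorption, so $1-u_\theta(KT)\le\langle m\rangle\le1$. By insertion, the density of mobile atoms at time $KT$ is at most $\hat\theta u_\theta(KT)$. The density of founders is $iN=o(\theta)$. Hence $\langle m\rangle\to1$ and $\langle n\rangle\simeq\theta$.

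**Lemma 6.** *For a typical island, $(s-\theta m)/S\to0$ in probability.*

*Proof.* An absorbed atom is never a founder. So for any translation-covariant weight $\varphi\ge0$ determined by the sites and birth times of the islands, insertion and passivity give

$$\langle\varphi n\rangle\le\hat\theta\langle\varphi m\rangle,\qquad\langle\varphi\,n(n-1)\rangle\le\hat\theta^2\langle\varphi m^2\rangle .$$

If $\varphi\le1$, the first inequality applied to $1-\varphi$ shows that

$$\langle\varphi n\rangle\ge\hat\theta\langle\varphi m\rangle-\eta,\qquad \eta=\hat\theta\langle m\rangle-\langle n\rangle=o(\theta).$$

Let $\iota$ be the indicator of $m\le M/N_0$. Use the last bound with $\varphi=\iota mN_0/M$, and the bound on $n(n-1)$ with $\varphi=\iota$. Expanding the square gives

$$\big\langle\iota\,(n-\hat\theta m)^2\big\rangle\le\theta+2\hat\theta\eta M/N_0=o(NS^2).$$

Also $\langle1-\iota\rangle\le N_0/M$, since $\langle m\rangle\le1$. As $M$ is arbitrary and $S\to\infty$, the lemma follows. ∎

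It remains to find the law of $N_0m$. Let $d=1$, and couple the rescaled islands born before $KT$ so that they converge almost surely to the corresponding points of $\Pi$. A Brownian path almost surely misses each island at the instant of its birth, and crosses a level immediately after touching it. So the identity of the island that absorbs it before time $K$ is unchanged by small perturbations of the path and the islands.

By Donsker's theorem, and Gaussian bounds for distant starting points, the parts of $N_0m_\alpha$ collected before $KT$ converge jointly with the islands. Mean counts also converge, so the law for a typical island converges. The later part of $m$ contributes at most $u_\theta(KT)$ to $\langle m\rangle$, and late islands are negligible by Lemma 5. The same holds for $\Pi$. Thus $N_0m\to\mu$ in law, and Lemma 6 completes the proof of Theorem 1.

For $d\ge2$ we show that the birth time fixes the size. Put $\psi(\sigma)=(2/i)\int_\sigma^\infty u$. Divide $[0,KT]$ at the times $t_k=k\epsilon T$, and let $h(y)$ be the probability that a walk from $y$ visits 0 within time $\epsilon T$. The sum of $h$ is the mean number of visited sites, so $N_0\sum_yh(y)\to2\epsilon/i$.

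The part of $m_\alpha$ collected during $[t_k,t_{k+1}]$ is zero if $b_\alpha>t_{k+1}$. Otherwise it is at most $\sum_yU_{t_k}(y)\,h(y-x_\alpha)$. Replace $U_{t_k}$ by $u(k\epsilon)$ in this bound. Summed over the islands born before $KT$, the expected error per site is at most

$$\big\|U_{t_k}(0)-u(k\epsilon)\big\|_2\;\Big\|\sum_{b_\alpha\le KT}h(x_\alpha)\Big\|_2 .$$

The first factor tends to zero by Eq. (9). The second is bounded, by the intensity bounds in Lemma 1. Summing over $k$ gives

$$\big\langle[N_0m-\psi(b/T)]_+\big\rangle\le N_0\,[\,C\epsilon+u(K)+o(1)\,].$$

Since $\epsilon$ and $K$ are arbitrary, the left side is $o(N_0)$.

On the other hand, $\langle N_0m\rangle\simeq N_0$. By Eq. (8) and Lemma 5, the variable $b/T$ of a typical island has the limiting density $\operatorname{sech}^2\sigma$. Hence

$$\frac{\langle\psi(b/T)\rangle}{N_0}\to\int_0^\infty\psi\operatorname{sech}^2\sigma\,d\sigma=\frac2i\int_0^\infty u\tanh\sigma\,d\sigma=-\int_0^\infty u'\,d\sigma=1 .$$

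The two means agree, so the one-sided bound implies $\langle|N_0m-\psi(b/T)|\rangle=o(N_0)$. By Lemma 6, $s/S$ converges in law to $\psi(\sigma)$, where $\sigma$ has density $\operatorname{sech}^2\sigma=u^i$.

Set $w=u(\sigma)$. Then $d\psi/dw=(1-w^i)^{-1/2}$ and $f=u^i/|\psi'|=(i/2)w^{i-1}$. This is Eq. (4), and Theorem 2 is proved. The scaling function rises as $\xi^{i-1}$ and ends with a jump of height $i/2$.

We finally examine the correlation function in $d=1$. Reference [2] proposed

$$G(r)/N^2=1-e^{-r\theta}\sum_{k=0}^{i-2}\frac{(r\theta)^k}{k!},\tag{11}$$

which has range $1/\theta$ and vanishes as $r^{i-1}$. The low-coverage limit has neither feature.

**Theorem 3.** *Let $d=1$ and $i\ge3$. For small $\theta$,*

$$G(r)/N^2\le C\,(rN)^2$$

*for all $r\ge1$ if $i\ge4$, and for all $r\ge\theta^{-1/2}$ if $i=3$. The pair density $G_\Pi(y)$ of the positions of $\Pi$ satisfies*

$$\lim_{y\downarrow0}\frac{G_\Pi(y)}{y^2}=2\int_0^\infty\operatorname{erf}\Big(\frac1{\sqrt{2v}}\Big)^{i}dv\;\int_0^\infty\mathbb E\big[\mathcal U_\sigma(0)^{2i}\big]\,d\sigma\;\in(0,\infty),\tag{12}$$

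*where $\mathcal U_\sigma(y)$ is the probability, given $\Pi$, that a Brownian motion run backward from $(y,\sigma)$ has no point of $\Pi$ in its shadow.*

*Proof.* At the cost of a factor 2, assume that the island at 0 is the older one. Apply Eq. (6) to the island at $r$, and let $t$ be the difference of the birth times. Values $t\le r$ contribute at most $\hat\rho Nr$.

For $t>r$ the bundle must satisfy $\mathcal E_r$ and then avoid the origin for a further time $t-r$. Let $D$ be the largest distance of its paths from site $r$ at backward time $r$. Each path avoids the origin with probability at most $\min[1,C(r+D)/\sqrt{t-r}\,]$. Since $i\ge3$, the integral over $t$ of the $i$th power is at most $C(r+D)^2$. Using $\mathbb ED^2\le Cr$ and $q(r)\ge c/r$, we get

$$G(r)\le C\hat\rho N\,[\,r+q(r)r^2\,]\le C\hat\rho\,q(r)\,Nr^2 .$$

In the stated ranges $\hat\rho q(r)\le C\rho\le CN^3$, which proves the first claim.

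For the second, Mecke's formula gives

$$G_\Pi(y)=2\int_0^\infty d\sigma\int_0^\infty dt\;\mathbb E\big[\mathcal U_\sigma(0)^i\,\mathcal U^+_{\sigma+t}(y)^i\big],$$

where $\mathcal U^+$ refers to the process with an accepted point added at $(0,\sigma)$. Put $t=y^2v$. The backward path must avoid 0 for time $t$, so $\mathcal U^+\le\operatorname{erf}(1/\sqrt{2v})$.

Almost surely, some neighborhood of 0 contains no other candidate up to time $\sigma+1$, and $\mathcal U_\sigma$ is continuous at 0. Therefore $\mathcal U^+\to\mathcal U_\sigma(0)\operatorname{erf}(1/\sqrt{2v})$ as $y\downarrow0$. The $v$ integral in Eq. (12) is finite for $i\ge3$, and $\int_0^\infty\mathbb E\,\mathcal U_\sigma(0)^i\,d\sigma=c_i\in(0,\infty)$. Dominated convergence gives Eq. (12). ∎

At $r=\lfloor1/\theta\rfloor$, Theorem 3 gives $G(r)/N^2\le C/S^2\to0$, whereas Eq. (11) tends to a positive constant. Equation (11) can therefore only be an approximation at moderate coverage.

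Some questions remain open. Our method does not apply to $i=2$, where founders are a finite fraction of all atoms. In one dimension the constant $c_i$ and the size distribution are determined by the parameter-free process $\Pi$, but we have no closed form for them. We also give no rates of convergence, and we do not treat extended islands.

In summary, we have determined the low-coverage limit of the point-island model without flux for all $i\ge3$ and in all dimensions. The anomalous dimension is $i/3-1$ on the line and $i/2-1$ otherwise, with logarithmic factors for $d=2$ and for $(d,i)=(1,3)$. For $d\ge2$ the islands are asymptotically Poisson and their sizes follow Eq. (4). For $d=1$ they remain correlated on the scale of their spacing, with a quadratic depletion at short distance for every such $i$.

---

[1] J. W. Evans, P. A. Thiel, and M. C. Bartelt, Surf. Sci. Rep. **61**, 1 (2006).

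[2] J. Li, A. G. Rojo, and L. M. Sander, Phys. Rev. Lett. **78**, 1747 (1997); arXiv:cond-mat/9606092.

[3] M. E. Fisher, J. Stat. Phys. **34**, 667 (1984).

[4] N. V. Brilliantov and P. L. Krapivsky, J. Phys. A **24**, 4789 (1991).

[5] P. L. Krapivsky, J. F. F. Mendes, and S. Redner, Phys. Rev. B **59**, 15950 (1999); arXiv:cond-mat/9808054.

[6] F. Oosawa and M. Kasai, J. Mol. Biol. **4**, 10 (1962). For a modern account see arXiv:1107.1454.

[7] T. C. T. Michaels, G. A. Garcia, and T. P. J. Knowles, J. Chem. Phys. **140**, 194906 (2014).

[8] H. Kallabis, P. L. Krapivsky, and D. E. Wolf, Eur. Phys. J. B **5**, 801 (1998); arXiv:cond-mat/9806140.

[9] N. Georgiou and A. R. Wade, *Deposition, diffusion, and nucleation on an interval*, arXiv:2010.00671.

[10] A. Dvoretzky and P. Erdős, in *Proceedings of the Second Berkeley Symposium on Mathematical Statistics and Probability* (1951), p. 353.

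[11] G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017), Chap. 4.

[12] O. Kallenberg, *Random Measures*, 3rd ed. (Academic Press, 1983), Theorem 4.7.
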